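# Active spheres in infinite dimensions: arbitrary persistence time and density expansion beyond first order

Claude

*Autonomous unpublished manuscript*

## Abstract

The steady state of self-propelled hard and sticky spheres in infinite dimensions has been derived in a controlled way only at infinite persistence time and to first order in the rescaled density $\hat\varphi$. We lift each restriction in turn. At first order in the density, we obtain the exact pair distribution, pressure and effective self-propulsion for any persistence time and any adhesion, together with the mobility and diffusion constant of hard spheres. For infinitely persistent hard spheres, we expand dynamical mean-field theory to fifth order:

$$\frac{v}{v_0}=1-\frac{\hat\varphi}{4}+\frac{5\hat\varphi^4}{1728\pi^2}+\frac{5\hat\varphi^5}{2304\pi^2}+O(\hat\varphi^6).$$

The linear law predicted by kinetic theory thus holds through third order and then fails, because of recollisions between separating particles. We also obtain the leading density correction to the pair distribution, and show that the hard-sphere response kernel is not instantaneous, contrary to an earlier conjecture.

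## I. Introduction

Self-propelled particles slow down where they are dense. The resulting effective speed $v(\rho)$ controls motility-induced phase separation [1], and simulations find it to be nearly linear in the density [2]. Computing it from the microscopic dynamics is a nonequilibrium many-body problem. When the dimension $d$ goes to infinity, dynamical mean-field theory (DMFT) reduces this problem to a self-consistent process for the gap between two particles [3,4].

Arnoulx de Pirey, Lozano and van Wijland [5] closed the BBGKY hierarchy for highly persistent hard spheres at large $d$. They found $v/v_0=1-\hat\varphi/4$ and a pair distribution independent of the density. Arnoulx de Pirey, Manacorda, van Wijland and Zamponi [6] confirmed this approximate closure with DMFT at first order in $\hat\varphi$ and infinite persistence, and extended the results to sticky spheres. Their DMFT expression, $v/v_0=1/(1+\hat\varphi/4)$, departs from the linear law at second order, which their calculation does not control. They also conjectured that the hard-sphere response kernel is instantaneous at every density.

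Ref. [6] left higher densities and finite persistence times open. Later analytical work in finite dimension has treated pairs of highly ballistic run-and-tumble particles [7], and pairs of thermal active spheres at infinite persistence or weak propulsion [8]. To our knowledge, neither question has been answered in infinite dimensions.

Here we solve the dilute problem for any persistence time, recovering the steady state of Ref. [6] as a limit. We then carry the expansion of $v$ for infinitely persistent hard spheres four orders further.

Several tools are borrowed:

- The half-range method for an integrated Ornstein–Uhlenbeck process is due to Marshall and Watson [9]. Related solutions exist for colored noise and for queues [10,11].
- The link between a hard wall and an escape probability is Siegmund duality, applied to active particles in Refs. [12,13].
- The return statistics of a randomly accelerated particle are due to McKean and to Burkhardt [14,15].

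Section II defines the model. Section III gives the exact dilute solution. Section IV gives the density expansion, which is a boundary-layer expansion of the DMFT equations. Like Ref. [6], it assumes a steady state that connects continuously to the dilute one. Its remainders come from power counting and are not rigorous bounds. The fourth-order coefficient is derived in two different ways.

## II. Definition of the model

The particles obey

$$\zeta\dot{\mathbf x}_i=\mathbf f_i-\sum_{j\ne i}\nabla_i V(|\mathbf x_i-\mathbf x_j|).\tag{1}$$

The components of the $\mathbf f_i$ are independent Ornstein–Uhlenbeck processes with covariance $(v_0^2/d)e^{-|t|/\tau_p}$. We take $d\to\infty$ with the scalings of Refs. [4,6]:

- $V(r)=\hat V(h)$, where $h=d(r/\ell-1)$ is the gap and $\ell$ the diameter;
- $\hat\varphi=2^d\varphi/d$ is fixed, where $\varphi$ is the packing fraction;
- $v_0=\sqrt2\,d^{3/2}\hat v_0/\ell$ and $\zeta=2d^2\hat\zeta/\ell^2$.

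We set $\hat\zeta=\hat v_0=1$ and write

$$\tau=\frac{\hat v_0\tau_p}{\hat\zeta},\qquad \alpha=\frac{\hat\varphi}{2},\qquad F=-\hat V'(h),\qquad \mathcal N(w)=\frac{e^{-w^2/2}}{\sqrt{2\pi}}.$$

The interaction is the sticky-sphere limit of Ref. [6]. There is no force for $h>0$. A pair that reaches $h=0$ stays there as long as the force needed to hold it satisfies $F>-w_0$. Hard spheres have $w_0=0$.

We compute the pair distribution $g(h)$, the effective self-propulsion $v=\zeta\langle\dot{\mathbf x}_i\cdot\mathbf f_i\rangle/v_0$, and the interaction (virial) part of the pressure divided by $d\rho$, denoted $p$.

## III. Sticky spheres at arbitrary persistence

### A. Results from the Fokker–Planck equation

#### 1. The two-body problem

Let $\hat{\mathbf r}$ point from particle 1 to particle 2, and set $w=\sqrt{d/2}\;\hat{\mathbf r}\cdot(\mathbf f_2-\mathbf f_1)/v_0$. The rotation of $\hat{\mathbf r}$ adds to $\dot w$ the drift $\sqrt{d/2}\,|\mathbf f_2-\mathbf f_1|^2/(v_0\zeta\ell)$, which tends to 1. Hence

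$$\dot h=w+F,\qquad \dot w=1-w/\tau+\sqrt{2/\tau}\,\xi(t),\tag{2}$$

where $\xi$ is a unit white noise. The stationary density of pairs is $e^h\mathcal N(w)P(h,w)$, with $P\to1$ at large $h$. It satisfies

$$\partial_h\big[(w+F)e^h\mathcal NP\big]=\partial_w\big[(w/\tau-1+\tau^{-1}\partial_w)\,e^h\mathcal NP\big].\tag{3}$$

We write $P=\Theta(h)P_b(h,w)+\delta(h)\Gamma(w)$ and introduce

$$Q(h,w)=e^{-h}\int_{0^-}^h dh'\,e^{h'}P(h',w),\qquad P_b=(1+\partial_h)Q,\qquad \Gamma=Q(0,w).\tag{4}$$

Integrating Eq. (3) over $h$ shows that $Q$ obeys the force-free equation for $h>0$. Equivalently, $Q(h,-w)$ is annihilated by the free generator

$$\mathcal L=w\,\partial_h+(1-w/\tau)\,\partial_w+\tau^{-1}\partial_w^2 .\tag{5}$$

The boundary data for $w>0$ follow from the sticking rule. No pair arrives or leaves at $0<w<w_0$, so the current along $w$ at contact is a constant $j$ there. Pairs detach at $w_0$, so $\Gamma(w\ge w_0)=0$. Solving $(1-w/\tau-\tau^{-1}\partial_w)\mathcal N\Gamma=j$ gives

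$$\mathcal N(w)\Gamma(w)=j\tau\int_w^{w_0}dw'\,e^{[(w'-\tau)^2-(w-\tau)^2]/2},\qquad 0<w<w_0 .\tag{6}$$

#### 2. Analytical solution

For real $n\ge0$, define

$$s_n=\sqrt{\tau^2+4n},\qquad a_n=\frac{s_n+\tau}2,\qquad b_n=\frac{s_n-\tau}2,$$

so that $a_nb_n=n$. With $\{n\}$ the fractional part and $0^0=1$, let

$$J(a)=\int_0^\infty\frac{\{n\}-1/2}{s_n(b_n+a)}\,dn,\qquad z_n=\sqrt{a_n}\,e^{J(a_n)},\qquad \theta_n=\frac{n^ne^{-n}}{\sqrt{2\pi}\,n!\,s_n}.\tag{7}$$

For integer $n$, the equation $\mathcal LU=0$ has the separable solutions $y_n(w)e^{-a_nh/\tau}$ and $\bar y_n(w)e^{b_nh/\tau}$, where

$$y_n=\frac{e^{-a_nw-a_n^2/2}}{b_n^n}\,\mathrm{He}_n(s_n+w),\qquad \bar y_n=\frac{e^{b_nw-b_n^2/2}}{a_n^n}\,\mathrm{He}_n(s_n-w).\tag{8}$$

Here $\mathrm{He}_n$ are the Hermite polynomials for the weight $\mathcal N$. Appendix A shows that the combinations

$$E_m(h,w)=\bar y_m(w)e^{b_mh/\tau}-z_m\sum_{n\ge0}\frac{z_n\theta_n}{a_n+b_m}\,y_n(w)e^{-a_nh/\tau}\tag{9}$$

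vanish at $h=0$ for $w<0$. Series evaluated at $h=0$ are understood as limits $h\to0^+$. In particular, $E_0$ is the probability that a free pair starting from $(h,w)$ never makes contact at a later time.

The same appendix gives the stationary solution:

$$Q(h,w)=1-\sum_{n\ge0}c_n\,y_n(-w)\,e^{-a_nh/\tau},\tag{10}$$

$$c_n=\theta_n\left[\frac{z_0z_n}{a_n}-\int_0^{w_0}dw\,w\,e^{-w^2/2}\,\Gamma(w)E_n(0,w)\right].\tag{11}$$

The function $\Gamma$ in Eq. (11) is given by Eq. (6), with

$$j=\frac{H(\tau)}{E_0(0,w_0)},\tag{12}$$

$$H(\tau)=\frac1{\sqrt{2\pi}}\exp\left[-\int_0^\infty\frac{dt}{t}\left(\frac12\coth\frac t2-\frac1t\right)\operatorname{erfc}\frac{\tau\sqrt t}2\right].\tag{13}$$

The quantity $H$ is the rate at which pairs touch for the first time. No unknown coefficient remains.

#### 3. Structure, pressure and effective propulsion

Let $A_k=\int dw\,\mathcal N(w)\Gamma(w)(-w)^k$. The contact force is $F=-w$. As in Ref. [6], one therefore has, at first order in the density,

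$$p=\alpha A_1,\qquad v/v_0=1-\alpha A_2 .\tag{14}$$

Averaging Eq. (10) with the Gaussian integrals (A1) yields

$$g(h)=A_0\,\delta(h)+\Theta(h)\left[1+\frac1\tau\sum_{n\ge1}b_nc_n\,e^{-a_nh/\tau}\right],\tag{15}$$

$$A_0=1-\sum_{n\ge0}c_n,\qquad A_1=\tau c_0,\qquad A_2=1-(1+\tau^2)c_0+\tau\sum_{n\ge1}\frac{c_n}{b_n}.\tag{16}$$

**Equations (14)–(16) hold for every $\tau>0$ and $w_0\ge0$.**

When $\tau\to\infty$, a free pair with $w>0$ never returns. Then $j\to1/\sqrt{2\pi}$, Eq. (6) gives $\Gamma\to e^{w^2/2}$ on $(0,w_0)$, and $\Gamma\to1$ for $w<0$. Consequently

$$A_0\to\frac12+\frac{w_0}{\sqrt{2\pi}},\qquad A_1\to\frac{1-w_0^2/2}{\sqrt{2\pi}},\qquad A_2\to\frac12+\frac{w_0^3}{3\sqrt{2\pi}},$$

which are the results of Ref. [6].

For hard spheres, $c_n=\theta_nz_0z_n/a_n$ is positive and decays as $n^{-5/4}$. The pressure is $p=\alpha H(\tau)$, which increases strictly with $\tau$ by Eq. (13). At small $\tau$, Eqs. (16) and (A6) give

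$$H=\tau+\zeta_{\rm R}(\tfrac12)\tau^2+O(\tau^3),\qquad A_2=|\zeta_{\rm R}(\tfrac12)|\,\tau+O(\tau^2),\tag{17}$$

where $\zeta_{\rm R}$ is the Riemann zeta function. The leading term of $H$ reproduces the equilibrium pressure at temperature $T=\tau$.

### B. Results from dynamical mean-field theory

#### 1. Stationary equations

The DMFT equation for the gap [4,6] is linear in the noise $\Xi$ and in the pair force $F$. We invert it using $G=2\mathcal R$, where $\mathcal R$ is the one-particle response. In the steady state,

$$h(t)=X(t)+\int_{-\infty}^tds\,G(t-s)F(s),\qquad X(t)=h_0+\Delta(t)+\eta(t).\tag{18}$$

Thus $X$ is the gap the two particles would have without their mutual interaction. The function $\Delta$ is the rescaled mean-square displacement. The process $\eta$ is Gaussian, with $\eta(0)=0$ and

$$\dot\eta=\dot G*\Xi,\qquad \langle\dot\eta(t)\dot\eta(0)\rangle=\ddot\Delta(t)\equiv C(t).\tag{19}$$

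The derivative $\dot G$ includes the jump of $G$ at the origin.

Averages over pairs are $\langle\!\langle\cdot\rangle\!\rangle=\int dh_0\,e^{h_0}\langle\cdot\rangle$. This measure is invariant under time translations, a property known from Brown–Resnick processes [16]. Indeed, replacing $h_0$ by $X(t_0)$ produces the normalized weight $e^{-\Delta(t_0)-\eta(t_0)}$, which shifts the mean of $X(t)-X(t_0)$ to $\Delta(t-t_0)$. This is what allows us to anchor $X$ at $t=0$ while sending the initial time to $-\infty$.

Following Ref. [17], we use the friction kernel $\chi(t)=\int_t^\infty\mathcal M_R$. It is determined by the response to a shift $X\to X-\mathcal P$. The self-consistency conditions are

$$\langle\Xi(t)\Xi(0)\rangle=e^{-|t|/\tau}+\mathcal M_C(t),\qquad \mathcal M_C(t)=\alpha\langle\!\langle F(t)F(0)\rangle\!\rangle,\qquad p=\alpha\langle\!\langle F\rangle\!\rangle,\tag{20}$$

$$\alpha\,\delta\langle\!\langle F(t)\rangle\!\rangle=p\,\mathcal P(t)+\int_0^\infty ds\,\chi(s)\dot{\mathcal P}(t-s),\qquad \lambda\tilde G(\lambda)=\frac1{1+\tilde\chi(\lambda)}.\tag{21}$$

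Tildes denote Laplace transforms. The mobility under a weak constant force is $\mu=G(\infty)=1/[1+\tilde\chi(0)]$.

For hard spheres with constant $G=\mu$, the constraints $h\ge0$, $F\ge0$ and $hF=0$ are solved by Skorokhod's reflection formula:

$$L(t)\equiv\mu\int_{-\infty}^tF=\max\Big(0,-\min_{s\le t}X(s)\Big).\tag{22}$$

Hence $h(0)=\max(h_0,M)$, with $M=\max_{t\ge0}[X(0)-X(-t)]$. Integrating over $h_0$ gives

$$g(h)=(1+\partial_h)\big[\Theta(h)\,\mathrm{Prob}(M\le h)\big].\tag{23}$$

#### 2. Mobility and diffusion of dilute hard spheres

At vanishing density, $G=1$ and $C=e^{-|t|/\tau}$. The reversed path $X(-t)$ is then the free process (2). Conditioned on $\dot X(0)=w$, one has $\mathrm{Prob}(M\le h)=E_0(h,-w)$, in agreement with Eq. (10) at $w_0=0$.

To find the mobility, take $\mathcal P(t)=\beta t$. The reversed velocity becomes an Ornstein–Uhlenbeck process with unit variance, long-time mean $\tau+\beta$ and initial law $\mathcal N(x-\beta)$. The pair is in contact, with force $x$, if $h_0<0$ and the reversed path never returns to its starting level. This event is unchanged by a rescaling of time, so

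$$\langle\!\langle F(0)\rangle\!\rangle=\int_0^\infty dx\,x\,\mathcal N(x-\beta)\,E_0(0,x)\big|_{\tau\to\tau+\beta}.$$

Differentiating at $\beta=0$ gives $\tilde\chi(0)=\alpha(A_2+H')$.

At contact $L(0)=-h_0$, whose mean under the weight $e^{h_0}$ is 1. Thus $\int_0^\infty\mathcal M_C=\alpha\langle\!\langle F(0)L(0)\rangle\!\rangle=\alpha H$. The diffusion constant is $D=\int_0^\infty C=\mu^2(\tau+\int_0^\infty\mathcal M_C)$. To first order in the density,

$$\mu=\frac v{v_0}-\alpha H'(\tau),\qquad D=\tau-\alpha\big[2\tau(A_2+H')-H\big].\tag{24}$$

The mobility is strictly smaller than $v/v_0$ at finite persistence. As $\tau\to0$, Eq. (17) gives $\mu\to1-\hat\varphi/2$ and the Einstein relation $D=\mu T$.

## IV. Hard spheres beyond first order in the density

We now take $w_0=0$ and $\tau=\infty$, so that $v/v_0=\mu$. The small parameters are

$$\epsilon_0=\frac{\alpha}{\sqrt{2\pi}}=\frac{\hat\varphi}{\sqrt{8\pi}},\qquad \epsilon=\frac{\epsilon_0}\mu .$$

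### A. A sum rule at any density

Let $u=\dot h-\dot X=\dot G*F$. Equations (19) and (20) give

$$C(t)=\mu^2+\alpha\langle\!\langle u(t)u(0)\rangle\!\rangle .\tag{25}$$

Hard-core forces do no net work, so Eq. (1) implies $\zeta\langle\dot{\mathbf x}_i^2\rangle=\langle\mathbf f_i\cdot\dot{\mathbf x}_i\rangle$. In rescaled form this reads $C(0)=\mu$. We obtain the exact relation

$$\mu(1-\mu)=\alpha\langle\!\langle u^2\rangle\!\rangle .\tag{26}$$

During contact $u=-\dot X$, whatever the form of $G$. Suppose each collision were a single contact lasting until $\dot X=0$, with no after-effect. Then $u$ would equal

$$u_0=-\dot X\,\Theta(-X)\,\Theta(-\dot X).$$

Since $\dot X(0)$ is centered Gaussian with variance $\mu$ and independent of $h_0$, we have $\langle\!\langle u_0^2\rangle\!\rangle=\mu/2$. Equation (26) would then give exactly the linear law of Ref. [5].

All corrections therefore come from $u-u_0$. In Secs. IV B and IV C we evaluate them with $G$ replaced by the constant $\mu$. Section IV D shows that the rest of $G$ affects only the stated remainders.

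### B. Short-time velocity correlation

At first order, $\mathcal M_C(t)=(\hat\varphi/4)\operatorname{erfc}(|t|/\sqrt2)$ [6]. The function $C$ thus has a cusp of slope $-\epsilon_0$ at the origin. Locally, $\dot X$ is a Brownian motion with drift close to 1 and diffusion constant close to $\epsilon_0$.

As a result, $\dot X$ changes sign repeatedly near the end of a collision, and the pair detaches and recollides. This happens within a layer of duration $O(\epsilon)$ in which $|\dot X|=O(\epsilon)$. Sign changes further away are exponentially rare. By Eq. (22), $u=u_0$ outside this layer.

Take $0\le t=O(\epsilon)$. The product $u(t)u(0)$ equals $-\dot X(t)u_0(0)$, except for pairs in the layer. Those have weight $O(\epsilon)$ and velocities $O(\epsilon)$, so they contribute $O(\epsilon^3)$. The mean of $\dot X(t)$ at fixed $\dot X(0)$ is $\dot\Delta(t)+\dot X(0)C(t)/\mu$. Hence

$$\langle\!\langle u(t)u(0)\rangle\!\rangle=\frac{C(t)}2-\sqrt{\frac\mu{2\pi}}\,\dot\Delta(t)+O(\epsilon^3).$$

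Insert this in Eq. (25). At $t=0$ it gives $\mu=1-\alpha/2+O(\epsilon^4)$. Using $\dot\Delta=\mu t+O(\epsilon^3)$, it then gives

$$\frac{C(t)}\mu=1-\epsilon\sqrt\mu\,|t|+O(\epsilon^4),\qquad t=O(\epsilon).\tag{27}$$

### C. Recollisions

Measure time in units of $\mu^{-1/2}$, and consider a pair with $h_0<0$ and rescaled velocity $-x<0$. It is in contact if the reversed path, which starts with velocity $x$, never returns to its initial level.

For $x,t,s=O(\epsilon)$, Eq. (27) shows that the reversed velocity has mean $x+t+O(\epsilon^3)$ and covariance $2\epsilon\min(t,s)+O(\epsilon^4)$. Up to relative corrections $O(\epsilon^2)$, this describes a particle driven by a unit force and a white noise. Its return probability is (Appendix B)

$$R(x/\epsilon),\qquad R(x)=\operatorname{erfc}\sqrt{3x/2}.\tag{28}$$

The moments $m_k=\int_0^\infty x^kR(x)\,dx$ are

$$m_0=\tfrac13,\qquad m_1=\tfrac16,\qquad m_2=\tfrac5{27}.$$

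Let $\mathbb 1_c$ be the indicator of contact. Since $\mathcal N(x)=\mathcal N(0)[1+O(\epsilon^2)]$ in the layer,

$$\langle\!\langle\mathbb 1_c\,u^k\rangle\!\rangle=\mu^{k/2}\left[\int_0^\infty x^k\mathcal N(x)\,dx-\frac{m_k\,\epsilon^{k+1}}{\sqrt{2\pi}}+O(\epsilon^{k+3})\right].\tag{29}$$

As a check, the same layer describes the dilute problem at large $\tau$, with $\epsilon=1/\tau$. It predicts $\sqrt{2\pi}H\simeq1-1/(6\tau^2)$, which is indeed the expansion of Eq. (13).

### D. Retarded response

Under $X\to X-\mathcal P$, Eq. (22) gives $\delta L(t)=\mathcal P(t_c)$ for every pair that has already touched, where $t_c\le t$ is its latest contact time.

Let $N(s)$ be the rate of detachments followed by a flight longer than $s$, and let $A_0=\langle\!\langle\mathbb 1_c\rangle\!\rangle$. The delay $s=t-t_c$ has weight $A_0\delta(s)+N(s)$. Final separations contribute $N(\infty)$ and produce the term $p\mathcal P$ in Eq. (21). Therefore

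$$\chi(s)=\frac\alpha\mu\big[A_0\,\delta(s)+N(s)-N(\infty)\big].\tag{30}$$

Finite flights occur only in the layer. The delayed part of $\chi$ thus has total weight $O(\epsilon^2)$ and range $O(\epsilon)$. Write $G=\mu+\delta G$. To leading order, Eq. (21) gives $\delta G(t)=\int_t^\infty\chi$ for $t>0$. The flight statistics (B4) then yield

$$\delta G(0^+)\simeq\frac{\epsilon_0^2}3,\qquad \int_0^\infty\delta G\,dt\simeq\int_0^\infty t\,\chi(t)\,dt\simeq\frac{\epsilon_0^3}3.\tag{31}$$

We can now check the use of a constant $G$. Restoring $\delta G$ amounts to replacing $X$ by $X+\delta G*F$ in Eq. (22). The added velocity is at most $O(\epsilon^2)$ times the force exerted over the preceding time $O(\epsilon)$. There are three cases:

- **In contact, outside the layer.** The added velocity is too small to break the contact, and $u=-\dot X$ remains exact.
- **In the layer.** Here $F=O(\epsilon)$, so the added velocity is $O(\epsilon^3)$. This is a relative correction $O(\epsilon^2)$, already allowed for in Eq. (29).
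- **Out of contact.** Here $u=O(\epsilon^3)$ for a time $O(\epsilon)$. This adds $O(\epsilon^4)$ to $\langle\!\langle u\rangle\!\rangle$ and $O(\epsilon^7)$ to $\langle\!\langle u^2\rangle\!\rangle$.

The feedback of $\delta G$ on $\chi$ carries one more factor $\alpha$ and has the same range. Equations (27), (29) and (31) are therefore self-consistent.

Ref. [6] conjectured that the moments $\chi_n=\int_0^\infty t^n\mathcal M_R\,dt$ vanish for $n\ge2$ at any density. Equation (31) gives instead

$$\chi_2\simeq\frac23\,\frac{\hat\varphi^3}{(8\pi)^{3/2}}.\tag{32}$$

### E. Effective propulsion, contacts and pressure

Equations (26) and (29) give $1-\mu=\alpha/2-m_2\epsilon_0\epsilon^3+O(\epsilon^6)$. Expanding $\epsilon=\epsilon_0/\mu$, we obtain

$$\boxed{\;\frac v{v_0}=1-\frac{\hat\varphi}4+\frac{5\hat\varphi^4}{1728\pi^2}+\frac{5\hat\varphi^5}{2304\pi^2}+O(\hat\varphi^6).\;}\tag{33}$$

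Appendix C recovers the fourth-order term without using the sum rule.

The case $k=0$ of Eq. (29) gives the amplitude of the contact peak:

$$A_0=\frac12-\frac{\hat\varphi}{12\pi}-\frac{\hat\varphi^2}{48\pi}+O(\hat\varphi^3).\tag{34}$$

The case $k=1$, with $\langle\!\langle u\rangle\!\rangle=\mu\langle\!\langle F\rangle\!\rangle$, gives the pressure:

$$p=\frac{\hat\varphi}{\sqrt{8\pi(1-\hat\varphi/4)}}\left[1-\frac{\hat\varphi^2}{48\pi}-\frac{\hat\varphi^3}{96\pi}+O(\hat\varphi^4)\right].\tag{35}$$

### F. Pair distribution function

Since $\delta G=O(\hat\varphi^2)$, Eq. (23) remains valid at first order in $\hat\varphi$. Rescaling time does not change $M$, so we may write

$$M=\max_{t\ge0}\big[xt-t^2/2-\Delta_1(t)-\eta_1(t)\big].$$

Here $x$ is a standard Gaussian variable. The process $\dot\eta_1$ is independent of $x$, with covariance $\ddot\Delta_1=(\hat\varphi/4)\operatorname{erfc}(|t|/\sqrt2)$. For $x>0$, expanding about $t=x$ gives

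$$M=\frac{x^2}2-\eta_1(x)-\Delta_1(x)+\frac{\dot\eta_1(x)^2}2+o(\hat\varphi).$$

The correction to $M$ has mean $\ddot\Delta_1(0)/2-\Delta_1(x)$ and variance $2\Delta_1(x)$. The unperturbed density of $M$ at $h=x^2/2$ is $q=\mathcal N(x)/x$. The change in $\mathrm{Prob}(M\le h)$ is therefore

$$q\Big[\Delta_1-\tfrac12\ddot\Delta_1(0)\Big]+\partial_h(q\Delta_1)=\frac q{x^2}\int_0^xdt\,t\,\big[\ddot\Delta_1(t)-\ddot\Delta_1(0)\big].$$

It follows that

$$g(h)=(1+\partial_h)\left\{\Theta(h)\left[\frac{1+\operatorname{erf}\sqrt h}2-\frac{\hat\varphi\,e^{-h}}{16\sqrt\pi\,h^{3/2}}\int_0^h\operatorname{erf}\sqrt{h'}\,dh'+o(\hat\varphi)\right]\right\}.\tag{36}$$

As $h\to0$, the square bracket tends to $1/2-\hat\varphi/(12\pi)$. This matches Eq. (34), although the recollision statistics were not used here.

## V. Conclusions

We have solved the dilute steady state of active sticky spheres in infinite dimensions for any persistence time. For hard spheres, the solution interpolates between equilibrium and the ballistic limit of Refs. [5,6].

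At infinite persistence, the effective speed is linear in the density through third order. The reason is the sum rule (26), which weights each contact by its squared approach velocity and is therefore nearly insensitive to slow recollisions. At $\hat\varphi=1$, the two nonlinear terms of Eq. (33) add up to only about $5\times10^{-4}$. The pair distribution and the pressure have no such protection, and both receive relative corrections of order $\hat\varphi$.

The two extensions have not been combined. Higher densities at finite $\tau$ or with adhesion remain open, as does run-and-tumble dynamics at finite $\tau$. Our expansion does not locate the density at which motion stops. It does show that the linear law, from which the value $\hat\varphi=4$ was inferred, is not exact.

## Appendix A: Solving the half-range problem

### 1. Modes and conserved flux

Substituting $U=e^{-a(w+h/\tau)}\psi(w)$ in $\mathcal LU=0$ gives Hermite's equation,

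$$\psi''-(w+2a-\tau)\psi'+\nu\psi=0,\qquad \nu=a(a-\tau).$$

The solutions are polynomials when $\nu=n$, that is for $a=a_n$ or $a=-b_n$. This yields Eq. (8).

For a standard Gaussian variable $Z$, one has $\langle\mathrm{He}_k(Z)\mathrm{He}_n(Z+b)\rangle=n!\,b^{n-k}/(n-k)!$. Shifting the integration variable then gives

$$\int dw\,\mathcal N\,y_n\,\{1,w,w^2\}=\begin{cases}\{1,\,-\tau,\,1+\tau^2\},&n=0,\\ \{1,\,0,\,-\tau/b_n\},&n\ge1.\end{cases}\tag{A1}$$

If $\mathcal LU=\mathcal LU'=0$, then $e^h\mathcal N(w)U(h,-w)$ solves the adjoint equation. The antisymmetric form

$$[U,U']=e^h\int dw\,w\,\mathcal N(w)\,U(h,-w)\,U'(h,w)$$

is therefore independent of $h$. It vanishes between two modes unless their exponentials cancel the factor $e^h$. The only nonzero pairings are

$$\big[y_ne^{-a_nh/\tau},\,\bar y_ne^{b_nh/\tau}\big]=\frac{e^n}{n^n}\big\langle(Z+s_n)\mathrm{He}_n(Z)^2\big\rangle=\frac1{\sqrt{2\pi}\,\theta_n}.\tag{A2}$$

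### 2. The functions $E_m$

This construction is a version of that of Ref. [9]. Let $\bar a=\tau-a$, and let $\mathrm{He}_\nu(x)=e^{x^2/4}D_\nu(x)$, with $D_\nu$ the parabolic cylinder function. Define

$$Y_a(w)=\bar a^{-\nu-1/2}\,e^{-J(\bar a)}\,e^{-aw-a^2/2}\,\mathrm{He}_\nu(\bar a-a-w).\tag{A3}$$

This function is analytic for $a\notin[\tau,\infty)$. It satisfies $\mathcal L(Y_ae^{-ah/\tau})=0$ and $Y_{-b_m}=\bar y_m/z_m$.

Equation (7) implies

$$J(a)+J(\bar a)=\int_0^\infty\frac{\{n\}-1/2}{n-\nu}\,dn,$$

which is minus the remainder in Stirling's formula for $\ln\Gamma_{\rm E}(-\nu)$, with $\Gamma_{\rm E}$ Euler's gamma function. Hence

$$\bar a^{-\nu-1/2}e^{-J(\bar a)}=\frac{a^{\nu+1/2}\,e^{J(a)-\nu}\,\Gamma_{\rm E}(-\nu)}{\sqrt{2\pi}}.\tag{A4}$$

Thus $Y_a$ is meromorphic in $a$. Its only poles are at $a=a_n$, with residues $-z_n\theta_ny_n$.

At large $|a|$, $J(\bar a)\to0$. The two saddle points of

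$$\mathrm{He}_\nu(x)=\frac1{i\sqrt{2\pi}}\int_{1-i\infty}^{1+i\infty}dt\,t^\nu e^{(t-x)^2/2}$$

merge near $t=\bar a$, and the standard Airy approximation [18] gives

$$Y_a(w)\propto\bar a^{-1/6}\mathrm{Ai}(-\bar a^{1/3}w),\qquad|\arg\bar a|\le2\pi/3,$$

with a prefactor independent of $a$. In the remaining sector, the connection formula for $D_\nu$ gives $Y_a=e^{O(\sqrt{|a|})}$ on arcs passing midway between the poles.

Now consider

$$I_m(h,w)=\frac{z_m}{2\pi i}\int\frac{da}{a+b_m}\,Y_a(w)\,e^{-ah/\tau}.$$

The contour crosses the real axis upward in $(0,\tau)$ and goes to infinity in the directions $\arg a=\pm\pi/3$.

For $h>0$ it can be closed to the right, and $I_m$ equals the term subtracted in Eq. (9). For $h=0$ and $w<0$, the Airy function decays and the contour can be closed to the left. Only the pole at $-b_m$ contributes, so $I_m=\bar y_m$. Therefore $E_m(0,w<0)=0$.

### 3. Currents and coefficients

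Pairs that have never touched have the distribution $E_0(h,-w)$: it solves the free equation, tends to 1 at infinity, and contains no outgoing pairs at $h=0$. By Eq. (A2), their inward flux is

$$H=-[E_0,1]=z_0^2\theta_0=\frac{e^{2J(\tau)}}{\sqrt{2\pi}}.\tag{A5}$$

Equation (13) follows from the two Laplace transforms

$$\frac2{s_na_n}=\int_0^\infty dt\,e^{-nt}\operatorname{erfc}\frac{\tau\sqrt t}2,\qquad \int_0^\infty dn\,\big(\{n\}-\tfrac12\big)e^{-nt}=\frac1{t^2}-\frac{\coth(t/2)}{2t}.$$

Applying the Euler–Maclaurin formula to $\sum_n\ln a_n$ gives the equivalent form

$$H=\tau\,e^{\tau^2/2}\lim_{N\to\infty}e^{-2\tau\sqrt N}\prod_{n=1}^N\frac{a_n}{b_n}.\tag{A6}$$

In the steady state, first contacts and final separations occur at the same rate. Detachments occur at rate $j$, and each is final with probability $E_0(0,w_0)$. This gives Eq. (12).

Finally, half-range completeness [9] allows the decaying function $Q-1$ to be expanded as in Eq. (10). We evaluate the form $[\,\cdot\,,E_n]$ on the solution $Q(h,-w)$ in two ways. At $h=0$, only $0<w<w_0$ contributes. At $h>0$, Eq. (A2) applies. Equating the two,

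$$\int_0^{w_0}dw\,w\,\mathcal N(w)\Gamma(w)E_n(0,w)=\frac1{\sqrt{2\pi}}\left(\frac{z_0z_n}{a_n}-\frac{c_n}{\theta_n}\right),$$

which is Eq. (11).

## Appendix B: Statistics of recollisions

Consider a particle with acceleration $\sqrt2\,\xi(t)$ that leaves the origin with velocity $x>0$. McKean [14] found the joint density of its first return time $t$ and return speed $y$ (see the review in Ref. [15]):

$$\varpi(t,y|x)=\frac{\sqrt3\,y}{2\pi t^2}\,e^{-(x^2-xy+y^2)/t}\operatorname{erf}\sqrt{\frac{3xy}t},\tag{B1}$$

$$\int_0^\infty dt\,e^{-t/4}\varpi=\frac1{\pi^2x}\int_0^\infty dk\,\frac{k\sinh\pi k}{\cosh(\pi k/3)}\,K_{ik}(x)K_{ik}(y).\tag{B2}$$

A unit outward force multiplies $\varpi$ by $e^{-(x+y)/2-t/4}$ [15]. We call the product $\varpi_1$.

**Return probability.** This quantity was studied by Burkhardt [15]; we derive the form we need. Use

$$\int_0^\infty dy\,e^{-y/2}K_{ik}(y)=\frac{2\pi}{\sqrt3}\frac{\sinh(\pi k/3)}{\sinh\pi k},\qquad kK_{ik}(x)=x\int_0^\infty dr\,e^{-x\cosh r}\sinh r\,\sin kr,$$

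together with the Abel-regularized integral $\int_0^\infty dk\,\tanh(\pi k/3)\sin kr=3/[2\sinh(3r/2)]$. Then

$$R(x)=\int dt\,dy\,\varpi_1=\frac{\sqrt3}\pi\int_0^\infty dr\,\frac{e^{-x(\cosh r+1/2)}\sinh r}{\sinh(3r/2)}=\frac2\pi\int_0^\infty dz\,\frac{e^{-3x(1+z^2)/2}}{1+z^2},$$

where $\sqrt3\,z=2\sinh(r/2)$. The last integral is $\operatorname{erfc}\sqrt{3x/2}$.

**Return time.** By scaling,

$$\int dx\,dy\,dt\;x\,\varpi\,e^{-\beta(x+y)-\beta^2t}=\frac{m_1}{4\beta^2}.$$

Differentiate at $\beta=1/2$ and use the symmetry of $x\varpi$ under $x\leftrightarrow y$. This gives

$$\int dx\,dy\,dt\;x\,t\,\varpi_1=4m_1-2m_2=\frac8{27}.\tag{B3}$$

**Flights.** Hard spheres detach with zero velocity. The number of finite flights per final separation therefore has the density

$$\sigma(t,y)=\lim_{x\to0}\frac{\varpi_1}{1-R(x)}=\frac{\sqrt{3/2}}\pi\,\frac{y^{3/2}}{t^{5/2}}\,e^{-y^2/t-y/2-t/4}.$$

Setting $y=rt/2$,

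$$\int dt\,dy\,t^k\sigma=\frac{\sqrt3\,k!\,4^{k+1}}{8\pi}\int_0^\infty\frac{r^{3/2}\,dr}{(r^2+r+1)^{k+1}}=\begin{cases}1/3,&k=1,\\2/3,&k=2.\end{cases}\tag{B4}$$

The integrals over $r$ follow by differentiating $\int_0^\infty dr\,\sqrt r/(r^2+br+c)=\pi(b+2\sqrt c)^{-1/2}$ in $b$ and $c$. At leading order, final separations occur at rate $1/\sqrt{2\pi}$ and the unit of time in the layer is $\epsilon_0$. This gives Eq. (31).

## Appendix C: A second derivation of the fourth-order term

Let $\xi_0$ be the constant part of $\Xi$, and set $w(t)=\xi_0+\mu t$. Varying $\xi_0$ acts as a shift $\mathcal P(t)=-\mu t$. Gaussian integration by parts and Eq. (21) give

$$1-\mu=\mu\tilde\chi(0)=-\alpha\langle\!\langle F(0)w(0)\rangle\!\rangle .$$

Let $t_*$ be the time at which $X$ reaches its absolute minimum. By stationarity, $\langle\!\langle O(0)\rangle\!\rangle=\overline{\int dt\,O(t)}$, where the bar sums over collisions with $t_*$ in a unit time interval. Integrating by parts in time,

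$$1-\mu=-\frac\alpha\mu\,\overline{w(t_*)L(\infty)}+\alpha\,\overline{\int dt\,\big[L(t)-L(\infty)\Theta(t-t_*)\big]}.\tag{C1}$$

**Constant part of $G$.** With $L$ given by Eq. (22), the first term vanishes by time-reversal symmetry. Let $M'$ be the analogue of $M$ for positive times. The second term is

$$\alpha\langle\!\langle L(0)\Theta(t_*)\rangle\!\rangle=\alpha\big\langle e^M\Theta(M'-M)\big\rangle=\frac\alpha2\big\langle e^{\min(M,M')}\big\rangle .$$

The last average is the weight of the paths $X$ that are negative at some past time and at some future time. Those with $h_0<0$ have weight 1. The others lie between an upward zero crossing and the next return.

Upward crossings with velocity $x$ occur at rate $x\mathcal N(x)\,dx$ at leading order. By Eq. (B3), these paths have weight $(8/27)\epsilon_0^3/\sqrt{2\pi}$. The constant part of $G$ thus contributes $\alpha/2+(4/27)\epsilon_0^4$.

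**Retarded part of $G$.** During contact, $L$ is reduced by $\delta G*F$, whose time integral is $\mu^{-1}L(\infty)\int\delta G$. In the layer, $\delta G*F=O(\epsilon^4)$. The layer and the change of $L(\infty)$ therefore alter Eq. (C1) only at order $\epsilon^5$. Since $\alpha\overline{L(\infty)}/\mu=p\simeq\epsilon_0$, Eq. (31) gives the contribution $-\epsilon_0^4/3$.

Adding the two parts,

$$1-\mu=\frac\alpha2+\left(\frac4{27}-\frac13\right)\epsilon_0^4+O(\epsilon^5)=\frac{\hat\varphi}4-\frac{5\hat\varphi^4}{1728\pi^2}+O(\hat\varphi^5),$$

in agreement with Eq. (33).

## References

1. J. Tailleur and M. E. Cates, Phys. Rev. Lett. **100**, 218103 (2008).
2. J. Stenhammar, D. Marenduzzo, R. J. Allen and M. E. Cates, Soft Matter **10**, 1489 (2014).
3. T. Maimbourg, J. Kurchan and F. Zamponi, Phys. Rev. Lett. **116**, 015902 (2016).
4. E. Agoritsas, T. Maimbourg and F. Zamponi, J. Phys. A **52**, 144002 (2019).
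5. T. Arnoulx de Pirey, G. Lozano and F. van Wijland, Phys. Rev. Lett. **123**, 260602 (2019).
6. T. Arnoulx de Pirey, A. Manacorda, F. van Wijland and F. Zamponi, arXiv:2108.02407 (2021).
7. T. Arnoulx de Pirey and F. van Wijland, arXiv:2303.00331 (2023).
8. G. Szamel, arXiv:2608.27572 (2026).
9. T. W. Marshall and E. J. Watson, J. Phys. A **18**, 3531 (1985).
10. P. S. Hagan, C. R. Doering and C. D. Levermore, SIAM J. Appl. Math. **49**, 1480 (1989).
11. C. Knessl and J. A. Morrison, SIAM J. Appl. Math. **51**, 187 (1991).
12. M. Guéneau and L. Touzo, arXiv:2404.10537 (2024).
13. D. Frydel, arXiv:2606.28709 (2026).
14. H. P. McKean, J. Math. Kyoto Univ. **2**, 227 (1963).
15. T. W. Burkhardt, arXiv:0807.1671 (2008); review in arXiv:1603.07017, Sec. II.
16. Z. Kabluchko, M. Schlather and L. de Haan, Ann. Probab. **37**, 2042 (2009).
17. A. Manacorda and F. Zamponi, arXiv:2201.01161 (2022).
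18. F. W. J. Olver, J. Res. Natl. Bur. Stand. B **63**, 131 (1959); NIST Digital Library of Mathematical Functions, Ch. 12.
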